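\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fx}{\F^\times}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
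\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\title{Simplicity of twisted Steinberg algebras of non-effective groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise simplicity of the twisted Steinberg algebra $A_\F(G;\Sigma)$, over any field $\F$, for every ample Hausdorff groupoid $G$ whose interior isotropy has a fibre that is virtually soluble of finite abelian section rank. The algebra is simple if and only if $G$ is minimal, every nontrivial open normal subgroup bundle of $\Sigma$ contains a nontrivial scalar, and a Kleppner-type condition holds. The last condition is automatic for torsion-free isotropy. We show that the criterion extends to no larger subgroup-closed class of virtually soluble groups. We also show that no criterion in terms of the extension $\Sigma \to G$ alone can hold for all groupoids: for free abelian isotropy of infinite rank, one extension can give both a simple and a non-simple complex algebra, depending on how its kernel is identified with $\C^\times$.
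\end{abstract}

\maketitle

\section{Introduction}

The Steinberg algebra of an ample Hausdorff groupoid $G$ over a field is simple precisely when $G$ is minimal and effective \cite{BCFS,CEM}. Twisted Steinberg algebras were introduced by Armstrong, Clark, Courtney, Lin, McCormick, and Ramagge, who proved that for effective $G$, simplicity is still equivalent to minimality \cite[Theorem~6.2]{ACCLMR}. In the twisted setting effectiveness is not necessary, as the quantum tori show, and they left open the problem of finding necessary and sufficient conditions \cite[Remark~6.3]{ACCLMR}.

Two recent papers address this setting. Bongcawel, Cabardo, and Clark \cite{BCC} prove a uniqueness theorem that detects ideals on the interior of the isotropy. Steinberg \cite{Steinberg2026} proves a uniqueness theorem for crossed product rings of ample groupoids and deduces sufficient conditions for simplicity; for twists over a field, these conditions again require effectiveness. Characterisations without effectiveness are available for rings graded by hypercentral groups \cite{Jespers}, and, on the analytic side, for twisted C*-algebras of higher-rank graphs \cite{KPS} and of Deaconu--Renault groupoids \cite{ABS}. The isotropy groups in the last two cases are free abelian of finite rank.

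In this article we identify a condition that takes the place of effectiveness. We call a discrete twist $\Sigma$ over $G$ \emph{essential} if every nontrivial open normal subgroup bundle of $\Sigma$ contains a nontrivial scalar. Every twist over an effective groupoid is essential, and the trivial twist is essential if and only if $G$ is effective. Our main result (Theorem~\ref{thm:main}) applies whenever one fibre of the interior of the isotropy is virtually soluble of finite abelian section rank. This includes all virtually polycyclic groups, and also groups such as $\Q^n$, $\Q/\Z$, and the soluble Baumslag--Solitar groups. The theorem says that $A_\F(G;\Sigma)$ is simple if and only if $G$ is minimal, $\Sigma$ is essential, and $\Sigma$ satisfies a version of Kleppner's condition \cite{Kleppner}. The field and the twist are arbitrary, $G$ need not be second-countable, and the interior of the isotropy need not be closed. The case of a trivial fibre recovers \cite[Theorem~6.2]{ACCLMR}.

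The three conditions are necessary for every ample Hausdorff groupoid, so one would like them to be sufficient in general. We prove that they are not, and that among subgroup-closed classes of virtually soluble groups our hypothesis is the best possible (Theorem~\ref{thm:sharp} and Corollary~\ref{cor:sharp}). In fact, for isotropy $\bigoplus_{\mathbb N}\Z$, simplicity over $\C$ is not determined by the homomorphism of topological groupoids $\Sigma \to G$, so the conditions cannot be repaired by adding further properties of that homomorphism.

The proof of the main theorem draws on the theory of group rings. The minimal-support argument in Lemma~\ref{lem:centralise} is of the kind used for Zalesski\u{\i}'s intersection theorem (see \cite[Chapter~9]{Passman}). The use of valuations in Lemma~\ref{lem:limit} comes from Bergman \cite{Bergman}, whose theorem underlies the work of Roseblade \cite{Roseblade} and Brookes \cite{Brookes} on ideals in group rings of polycyclic groups and of soluble groups of finite rank. We cannot apply those results directly, since our isotropy groups need not vary in a locally trivial way, and conjugation acts on their algebras by monomial maps with scalar factors. We therefore prove everything that we need from this theory.

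Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:ideals} we describe simplicity in terms of bundles of ideals, and we introduce our two conditions on the twist. Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:examples} gives some consequences and examples. Finally, Section~\ref{sec:sharp} treats isotropy of infinite rank.

\section{Preliminaries}\label{sec:prelim}

In this section we set up our conventions for twists, bundles, and groups. Throughout, $\F$ is a discrete field, $G$ is an ample Hausdorff groupoid with nonempty unit space $X$, and
\[
X \times \Fx \overset{i}{\hookrightarrow} \Sigma \overset{q}{\twoheadrightarrow} G
\]
is a discrete twist \cite[Definition~4.1]{ACCLMR}. Then $\Sigma$ is ample and Hausdorff. We identify its unit space with $X$, and we call the elements of $\ker q = i(X \times \Fx)$ \emph{scalars}.

Following \cite{Recon}, the algebra $A_\F(G;\Sigma)$ consists of the locally constant functions $f\colon \Sigma \to \F$ such that $f(z\varepsilon) = z^{-1}f(\varepsilon)$ for $z \in \Fx$ and $q(\operatorname{supp} f)$ is compact. It is spanned by elements $\tilde 1_S$ indexed by the compact open bisections $S$ of $\Sigma$, and $\tilde 1_S \tilde 1_{S'} = \tilde 1_{SS'}$ and $\tilde 1_{zS} = z\tilde 1_S$. With this convention, the algebra $A_\F(G,\sigma)$ of a locally constant $2$-cocycle $\sigma$ is the algebra of the twist $G \times_\sigma \Fx$.

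Let $I$ be the interior of the isotropy of $G$, and put $E \coloneqq q^{-1}(I)$. The fibre $E_y$ over $y \in X$ is a central extension of $I_y$ by $\Fx$. For $\gamma \in G$, conjugation by any lift of $\gamma$ gives an isomorphism $\Ad_\gamma\colon E_{s(\gamma)} \to E_{r(\gamma)}$ that fixes scalars. We call a family indexed by $X$ \emph{invariant} if these isomorphisms preserve it.

If $P$ is a group containing $\Fx$ as a central subgroup, we write $B(P)$ for the quotient of the group algebra of $P$ in which each $z \in \Fx \le P$ is identified with $z1$. This is a twisted group algebra of $P/\Fx$. Each element of $B(P)$ is uniquely a sum of elements of $P$ from distinct cosets of $\Fx$, which we call its \emph{terms}.

A \emph{section} of an open set $N \subseteq E$ over an open set $U \subseteq X$ is a continuous map $a\colon U \to N$ with $a(y) \in E_y$. A \emph{normal bundle} is an open set $N \subseteq E$ whose fibres $N_y$ form an invariant family of subgroups. It is \emph{trivial} if $N = X$, and \emph{full} if it contains all scalars. Fibrewise intersections, products, and commutator subgroups of normal bundles are normal bundles. So is $N^m$, whose fibres are generated by the $m$th powers. The conjugates of the values of any family of sections generate a normal bundle.

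For a full normal bundle $N$, a \emph{section of $B(N)$} is a map $y \mapsto f_y \in B(N_y)$ that is locally a finite sum of sections of $N$. Every element of a fibre extends to a section, and the set on which two sections agree is clopen in their common domain. The elements of $A_\F(G;\Sigma)$ supported in $E$ are the compactly supported sections of $B(E)$ over $X$.

Recall that $G$ is \emph{minimal} if $\varnothing$ and $X$ are the only open invariant subsets of $X$. In this case every orbit is dense, and every invariant lower semicontinuous function $X \to \mathbb N \cup \{\infty\}$ is constant.

A group has \emph{finite abelian section rank} if no quotient of a subgroup is an infinite elementary abelian $p$-group, for any prime $p$. For brevity, an \emph{FAR group} will mean a virtually soluble group of finite abelian section rank. Subgroups and quotients of FAR groups are FAR, and an FAR group of finite exponent is finite. An abelian FAR group has finite torsion-free rank and finitely many elements of each finite order. We also use Schur's theorem that a centre-by-finite group has finite commutator subgroup. It implies that the torsion elements of such a group form a locally finite subgroup with torsion-free abelian quotient.

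\section{Ideals and normal bundles}\label{sec:ideals}

In this section we translate simplicity into a statement about the algebras $B(E_y)$, and we describe two obstructions to it. No hypothesis on the isotropy is needed here.

\begin{definition}
An \emph{ideal bundle} of a full normal bundle $N$ is an invariant family $J$ of ideals $J_y \subseteq B(N_y)$ such that $\{y : f_y \in J_y\}$ is open for every section $f$ of $B(N)$. It is \emph{nontrivial} if $0 \ne J_y \ne B(N_y)$ for all $y$.
\end{definition}

The sets $\{y : J_y \ne 0\}$ and $\{y : 1 \in J_y\}$ are open and invariant. So if $G$ is minimal, each of the two inequalities can be tested at a single point. The conjugates of the values of a section of $B(N)$ generate an ideal bundle. If $J$ is a nontrivial ideal bundle of $N$, then $(J_yB(E_y))_y$ is a nontrivial ideal bundle of $E$, because $B(E_y)$ is free over $B(N_y)$.

The following result combines the compression argument behind the uniqueness theorems of \cite{BCC,CEP} with the induced modules of \cite{Steinberg2010}.

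\begin{prop}\label{prop:bundles}
The algebra $A_\F(G;\Sigma)$ is simple if and only if $G$ is minimal and $E$ has no nontrivial ideal bundle.
\end{prop}

\begin{proof}
Write $A = A_\F(G;\Sigma)$. The functions supported over a nonempty proper open invariant subset of $X$ form a nonzero proper ideal, so we may assume that $G$ is minimal.

Let $\JJ$ be a nonzero proper ideal of $A$. Then $J_y \coloneqq \{f_y : f \in \JJ,\ \operatorname{supp} f \subseteq E\}$ defines an ideal bundle. If $1 \in J_y$ for some $y$, then this holds for all $y$. In that case $\JJ$ contains $\tilde 1_U$ for every compact open $U \subseteq X$, and so $\JJ = A$. Hence each $J_y$ is proper.

To see that $J \ne 0$, take a nonzero $f \in \JJ$. After multiplying by some $\tilde 1_S$, we may assume that $f$ vanishes nowhere on a nonempty compact open set $U \subseteq X$. Cover $q(\operatorname{supp} f)$ by finitely many open bisections $D$, and consider them in turn. If $UDU$ contains an arrow $\gamma$ with $r(\gamma) \ne s(\gamma)$, shrink $U$ to a compact open neighbourhood of $s(\gamma)$ with $UDU = \varnothing$. Otherwise $UDU \subseteq I$. At the end, $\tilde 1_U f \tilde 1_U$ is a nonzero element of $\JJ$ supported in $E$.

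Conversely, let $J$ be a nontrivial ideal bundle of $E$, and fix $x \in X$. Let $Y$ be the vector space spanned by $s^{-1}(x) \subseteq \Sigma$, with the action of $\Fx$ on $\Sigma$ identified with scalar multiplication. Multiplication in $\Sigma$ makes $Y$ an $A$--$B(E_x)$-bimodule, which is free on the right and satisfies $AY = Y$. So $A$ acts nontrivially on $Y/YJ_x$. Choose a nonzero compactly supported section $f$ with $f_y \in J_y$ for all $y$. For $\varepsilon \in s^{-1}(x)$ we have $f\varepsilon = \varepsilon \Ad_{q(\varepsilon)}^{-1}(f_{r(\varepsilon)}) \in YJ_x$. Thus the annihilator of $Y/YJ_x$ is a nonzero proper ideal.
\end{proof}

Suppose that $G$ is minimal. A \emph{finite bundle} is a full normal bundle $K$ such that $K_y/\Fx$ is finite for some $y$. The order of $K_y/\Fx$ is invariant and lower semicontinuous, and hence constant. Extending a transversal of $K_y/\Fx$ to sections therefore identifies all nearby fibres with $K_y$; that is, $K$ is locally trivial. We write $\ZZ(K)$ for the algebra of invariant sections of $B(K)$ over $X$. It embeds in the centre of each $B(K_y)$, so it is commutative and finite-dimensional.

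\begin{definition}\label{def:conditions}
We say that $\Sigma$ is \emph{essential} if every nontrivial normal bundle contains a scalar that is not a unit of $\Sigma$. If $G$ is minimal, we say that $\Sigma$ satisfies \emph{condition~\textup{(K)}} if $\ZZ(K)$ is a field for every finite bundle $K$.
\end{definition}

\begin{remark}\label{rem:K}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If some $I_x$ has no nontrivial finite normal subgroup, then the only finite bundle is $\ker q$, and (K) holds.
\item If $\F$ is algebraically closed, then (K) says that $\ZZ(K) = \F$ for every $K$. Equivalently, no finite bundle contains a nonempty open invariant set of non-scalar elements on which $q$ is injective. Indeed, the non-scalar terms of an element of $\ZZ(K) \setminus \F$ form such a set. Conversely, the fibres of such a set have constant size, and their sums form an element of $\ZZ(K) \setminus \F$. For a group, this is Kleppner's condition restricted to finite normal subgroups.
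\end{enumerate}
\end{remark}

\begin{prop}\label{prop:necessary}
If $A_\F(G;\Sigma)$ is simple, then $G$ is minimal, and $\Sigma$ is essential and satisfies \textup{(K)}.
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:bundles}, which gives minimality. Suppose that $M$ is a nontrivial normal bundle with $M \cap \ker q = X$. The ideal of $B(E_y)$ generated by $\{a - 1 : a \in M_y\}$ has quotient $B(E_y/M_y) \ne 0$, and these ideals form a nontrivial ideal bundle. If $\ZZ(K)$ is not a field, then it contains a nonzero zero-divisor $z$, and $(z_yB(K_y))_y$ is a nontrivial ideal bundle of $K$.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $G$ is minimal and that \textup{(K)} holds. Then no finite bundle $K$ has a nontrivial ideal bundle, and each $B(K_y)$ is semisimple.
\end{lemma}

\begin{proof}
The Jacobson radicals of the $B(K_y)$ form an ideal bundle, so the second claim follows from the first. Suppose that $J$ is a nontrivial ideal bundle of $K$. The dimension of $J_y$ is constant, so $J$ is constant in local trivialisations of $K$. After replacing $J_y$ by the preimage of the radical of $B(K_y)/J_y$, we may assume that this quotient is semisimple.

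Fix $x \in X$, and let $\Delta$ be the group of automorphisms of $K_x$ that fix scalars and preserve $J_x$. We claim that $B(K_x)/J_x$ has a nonzero $\Delta$-invariant linear functional. The reduced trace maps this algebra equivariantly onto its centre, so it suffices to find one on the centre, which is a product of fields. Choose one factor $\F_1$. Its stabiliser in $\Delta$ acts on it through a finite group, with fixed field $\F_0$, say. Compose the trace $\F_1 \to \F_0$ with any nonzero $\F$-linear functional on $\F_0$. Transport the result to the other factors in the orbit of $\F_1$, and extend it by zero. This proves the claim.

Let $\tr(b)$ be the coefficient of $1$ in $b \in B(K_x)$. The form $(b,b') \mapsto \tr(bb')$ is nondegenerate and $\Delta$-invariant. So our functional has the form $b \mapsto \tr(z_xb)$ for a nonzero $\Delta$-invariant $z_x$ with $z_xJ_x = 0$. The isomorphism class of $(K_y,J_y)$ over $\Fx$ is invariant and locally constant, and hence constant. Let $z_y$ be the image of $z_x$ under any isomorphism $(K_x,J_x) \to (K_y,J_y)$ fixing scalars. This does not depend on the isomorphism, so it defines a nonzero noninvertible element of $\ZZ(K)$, contradicting (K).
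\end{proof}

\section{Simplicity for soluble isotropy of finite rank}\label{sec:main}

In this section we prove that the necessary conditions of Proposition~\ref{prop:necessary} are sufficient when the interior of the isotropy has an FAR fibre.

\begin{thm}\label{thm:main}
Let $\F$ be a field, let $G$ be an ample Hausdorff groupoid, and let $\Sigma$ be a discrete twist by $\Fx$ over $G$. Suppose that for some unit $x$, the fibre $I_x$ of the interior of the isotropy is virtually soluble of finite abelian section rank. Then $A_\F(G;\Sigma)$ is simple if and only if
\begin{enumerate}[label=(\alph*)]
\item $G$ is minimal;
\item $\Sigma$ is essential; and
\item $\Sigma$ satisfies condition \textup{(K)}.
\end{enumerate}
\end{thm}

The proof has three stages. We first cut a nontrivial ideal bundle down to a bundle of abelian groups. We then attach to each fibre a finite configuration of rational subspaces. Finally, we use this configuration to build a normal bundle that avoids the nontrivial scalars. For the rest of the section, $G$ is minimal, $x \in X$ is fixed, and $\OO$ is the orbit of $x$. By invariance, any property of the fibres at $x$ of normal bundles and ideal bundles holds at every point of $\OO$.

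\subsection{Reduction to abelian bundles}

\begin{lemma}\label{lem:centralise}
Let $C \subseteq D \subseteq N$ be full normal bundles such that $C_x$ is central in $D_x$ and $D_x/C_x$ is abelian. Let $J$ be a nontrivial ideal bundle of $N$. Then there are an integer $e \ge 1$ and a full normal bundle $Z \subseteq N$ such that $J \cap B(Z) \ne 0$ and $Z_x$ commutes with $D_x^e$.
\end{lemma}

\begin{proof}
Let $y \in \OO$, and let $b \in J_y$ have a scalar term. Write $\ell(b)$ for the number of cosets of $D_y$ that contain a term of $b$, and $\ell'(b)$ for the number of cosets of $C_y$ \emph{in $D_y$} that contain a term of $b$. Call $b$ \emph{short} if $(\ell(b),\ell'(b))$ is lexicographically least among such elements. The least value is the same at all points of $\OO$.

We claim that a short element $b$ commutes with every $d \in D_y$. Conjugation by $d$ preserves each coset of $D_y$ and each coset of $C_y$ in $D_y$, and it fixes $B(C_y)$ pointwise. Suppose that $b' \coloneqq dbd^{-1} - b \in J_y$ is nonzero. If $b'$ has no term in $D_y$, then multiplying it by the inverse of one of its terms gives an element with a scalar term and smaller $\ell$. Otherwise, multiply it by the inverse of a term in $D_y$. Since $b'$ has no term in $C_y$, this gives an element with no larger $\ell$ and smaller $\ell'$. Both cases contradict shortness, and the claim follows.

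Take a short element of $J_x$, and extend its terms to sections $a_1,\dots,a_k$ of $N$ over a neighbourhood $U$ of $x$. If $U$ is small, then for all $y \in U$ the $a_j(y)$ are the terms of an element $f_y \in J_y$, and one of them is scalar. Since $C$ and $D$ are open, we may also assume that terms in a common coset of $C$ or $D$ at $x$ remain so throughout $U$. Then $(\ell,\ell')$ does not increase, so $f_y$ is short for every $y \in U \cap \OO$. For such $y$, the group $D_y$ permutes the $k$ terms of $f_y$, and hence $D_y^{k!}$ commutes with each of them. Take $e = k!$, and let $Z$ be the normal bundle generated by the scalars and $a_1,\dots,a_k$.
\end{proof}

\begin{lemma}\label{lem:central}
Let $N$ be a full normal bundle such that $N_x/\Fx$ is FAR, and let $J$ be a nontrivial ideal bundle of $N$. Then there are full normal bundles $C \subseteq Z \subseteq N$ such that $J \cap B(Z) \ne 0$, the group $C_x$ has finite index in $Z_x$, and $C_y$ is central in $Z_y$ for all $y \in X$.
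\end{lemma}

\begin{proof}
Choose $m$ such that the $m$th powers in $N_x/\Fx$ generate a soluble subgroup; this subgroup has finite index. Put $N_0 \coloneqq N$, $N_1 \coloneqq \Fx N^m$, and $N_{j+1} \coloneqq \Fx[N_j,N_j]$ for $j \ge 1$. Then $(N_t)_x = \Fx$ for some $t$. We show by descending induction on $j$ that there are full normal bundles $Z \subseteq N$ and $C \subseteq Z \cap N_j$ such that $J \cap B(Z) \ne 0$, and $C_x$ is central in $Z_x$ and has finite index in $(Z \cap N_j)_x$. For $j = t$, take $Z = N$ and $C = \ker q$.

Given $Z$ and $C$ for some $j \ge 1$, put $Y \coloneqq Z \cap N_{j-1}$. The group $Y_x/(Z \cap N_j)_x$ is finite or abelian, so the commutator subgroup of $Y_x/C_x$ has finite order $c$. Each conjugacy class of $Y_x/C_x$ has at most $c$ elements, so all $c!$th powers are central in this group. Thus Lemma~\ref{lem:centralise} applies to $C \subseteq D \coloneqq CY^{c!} \subseteq Z$. It gives $e \ge 1$ and $Z' \subseteq Z$ such that $J \cap B(Z') \ne 0$ and $Z'_x$ commutes with $D_x^e$. The group $Y_x/\Fx D_x^e$ is FAR of finite exponent, and hence finite. So $Z'$ and $C' \coloneqq Z' \cap \Fx D^e$ have the required properties for $j-1$.

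For $j = 0$ we obtain $C_x$ central and of finite index in $Z_x$. Two sections that commute on $\OO$ commute everywhere, since $\OO$ is dense.
\end{proof}

Until the end of this subsection, $C$ and $Z$ are as in Lemma~\ref{lem:central}, and $J$ is a nontrivial ideal bundle of $Z$. Given sections $a_1,\dots,a_k$ of $Z$ over $U$, write $P_y \coloneqq \langle \Fx, a_1(y),\dots,a_k(y)\rangle$. We call the sections \emph{stable} on $U$ if, for all $y,y' \in U$, the assignment $a_j(y) \mapsto a_j(y')$ extends to an isomorphism $P_y \to P_{y'}$ that fixes scalars and carries $J_y \cap B(P_y)$ onto $J_{y'} \cap B(P_{y'})$. In this case we identify all the $P_y$ with a single group $P$.

If $y \in \OO$, then $P_y \cap C_y$ is an abelian group of finite index in $P_y$. It therefore contains a finitely generated free abelian group $L_0$ such that $L_0 \cap \Fx = 1$ and $\Fx L_0$ has finite index in $P_y$. So $B(P_y)$ is a finitely generated module over the central Laurent polynomial ring $\F[L_0]$, and in particular it is Noetherian.

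\begin{lemma}\label{lem:stable}
Any finite family of sections of $Z$ over a nonempty open set $U$ is stable on some nonempty open subset of $U$.
\end{lemma}

\begin{proof}
Fix $y_0 \in U \cap \OO$. Since $P_{y_0}/\Fx$ is finitely presented, the central extension $P_{y_0}$ is defined by finitely many relations, each equating a word in the $a_j$ with a scalar. These relations hold on a neighbourhood $U_0$ of $y_0$. So there are surjections $\pi_y\colon B(P_{y_0}) \to B(P_y)$ for $y \in U_0$. Choose $y_1 \in U_0$ for which the pair of ideals $(\ker\pi_y,\, \pi_y^{-1}(J_y))$ is maximal under inclusion. Both ideals at $y_1$ are finitely generated, so they are contained in the corresponding ideals at all nearby points. By maximality, the pair is constant near $y_1$.
\end{proof}

\begin{lemma}\label{lem:regular}
Suppose that \textup{(K)} holds. Then there is a section $u$ of $B(C)$ over a nonempty open set such that each $u_y$ belongs to $J_y$ and is a non-zero-divisor in $B(C_y)$.
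\end{lemma}

\begin{proof}
Choose a nonvanishing section $f$ with values in $J$ over a nonempty open set $U$. Shrinking $U$, we may assume that the terms of $f$ are stable and generate $P$ over the scalars, and that $P$ has a subgroup $L_0$ as above with $L_0 \subseteq C_y$ for all $y \in U$. Let $T/\Fx$ be the torsion subgroup of $P/\Fx$. It has finite order $m$, and $P/T$ is free abelian.

Let $K$ be the normal bundle generated by $\{a \in Z : a^m \text{ is scalar}\}$. Each coset of the centre of $Z_x/\Fx$ contains only finitely many elements of order dividing $m$, so $K$ is a finite bundle by Schur's theorem. For $y \in U$ we have $T \le K_y$, and $B(K_y)$ is semisimple by Lemma~\ref{lem:finite}. Now $B(K_y)$ is free over $B(T)$ and has $B(T)$ as a bimodule direct summand. So every $B(T)$-module is a summand of the restriction of a projective $B(K_y)$-module. Hence $B(T)$ is semisimple.

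The minimal $P$-invariant central idempotents of $B(T)$ sum to $1$. Choose one of them, $\epsilon$, with $\epsilon f \ne 0$. Then $\epsilon$ is central in $B(P)$, and $\epsilon B(P)$ is graded by $P/T$, which we totally order. Consider the elements of $J \cap \epsilon B(P)$ that have no components of positive degree. Their components of degree zero form a nonzero $P$-invariant ideal of $\epsilon B(T)$, which must contain $\epsilon$. So $J \cap \epsilon B(P)$ contains an element $g$ with leading component $\epsilon$, and $g$ is a non-zero-divisor in $\epsilon B(P)$. Take an equation of integral dependence for $g$ over $\F[L_0]$, and cancel the lowest power of $g$ that occurs. This gives a nonzero $v \in \F[L_0]$ with $\epsilon v \in J$. For each $y \in U$, the algebra $B(C_y)$ is free over the domain $\F[L_0]$, so $v_y$ is a non-zero-divisor in $B(C_y)$.

By Lemma~\ref{lem:finite}, the section $\epsilon$ generates the ideal bundle $B(K)$. So there are finitely many arrows $\gamma_j$ from $U$ to $x$ such that the $\Ad_{\gamma_j}(\epsilon)$ generate the unit ideal of $B(K_x)$. The elements $\Ad_{\gamma_j}(v)$ are central in $B(Z_x)$, so their product belongs to $J_x$. Extending the $\gamma_j$ to bisections extends this product to the required section near $x$.
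\end{proof}

\subsection{Limit characters}\label{sec:limit}

This subsection concerns a single abelian group $Q \ge \Fx$. We assume that $Q$ has a subgroup $L \cong \Z^n$ such that $L \cap \Fx = 1$ and $Q/\Fx L$ is a torsion group, so that $B(Q)$ is integral over $\F[L]$. Put $V \coloneqq \Q \otimes (Q/\Fx) \cong \Q \otimes L$, and let $\rho\colon Q \to V$ be the natural map. For a subspace $W \le V$, put $Q_W \coloneqq \rho^{-1}(W)$. Let $J$ be a proper ideal of $B(Q)$ with $J \cap \F[L] \ne 0$, and let
\[
d \coloneqq \dim B(Q)/J = \dim \F[L]/(J \cap \F[L]) < n
\]
be the Krull dimension of the quotient. Fix an algebraic closure $\Fb$ of $\F$.

Consider an algebraically closed field $\Omega \supseteq \Fb$, a valuation $\nu$ on $\Omega$ that is trivial on $\Fb$, and an $\F$-algebra homomorphism $\chi\colon B(Q)/J \to \Omega$ such that $\nu(\chi(Q))$ has torsion-free rank exactly $d$. The kernel of $\nu \circ \chi$ on $Q$ is $Q_W$ for a subspace $W$ of dimension $n - d > 0$. For $a \in Q_W$, let $\psi(a)$ be the residue of $\chi(a)$. We call $(W,\psi)$ a \emph{limit character} of $J$.

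\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\Fx L \le P \le Q$, then the limit characters of $J \cap B(P)$ are exactly the restrictions to $P$ of the limit characters of $J$.
\item Limit characters exist, take values in $\Fb^\times$, and are permuted by $\Aut(\Fb/\F)$.
\item There are only finitely many pairs $(W,\psi|_{L \cap Q_W})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because homomorphisms into algebraically closed fields extend along integral extensions.

Let $a_1,\dots,a_n$ be a basis of $L$. Choose a prime containing $J$ whose quotient has dimension $d$, and embed this quotient in an algebraically closed field $\Omega \supseteq \Fb$. Some $d$ of the $a_j$ have images that are algebraically independent over $\Fb$. There is a monomial valuation, trivial on $\Fb$, for which these images have independent values, and we extend it to $\Omega$. The rank of $\nu(\chi(Q))$ is at most the transcendence degree $d$, so we obtain a limit character.

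For each set of $d+1$ basis elements, fix a nonzero polynomial in these elements that belongs to $J$. Take any $(\nu,\chi)$ defining a limit character $(W,\psi)$. After reordering, $a_1,\dots,a_d$ have independent values. For $j > d$, the kernel of $\nu \circ \chi$ on $\langle a_1,\dots,a_d,a_j\rangle$ is infinite cyclic, say with generator $b_j$. The fixed polynomial in these variables vanishes under $\chi$, so at least two of its monomials have least value. Ratios of such monomials are powers of $b_j$, which leaves finitely many possibilities for $b_j$. Dividing by one such monomial and taking residues shows that $\psi(b_j)$ is a root of one of finitely many nonzero Laurent polynomials over $\F$. The $n-d$ elements $b_j$ are independent, so their images span $W$ and they generate a subgroup of finite index in $L \cap Q_W$. This proves (c). It also shows that $\psi$ takes values in $\Fb^\times$, because every element of $Q_W$ has a power in $\Fx\langle b_{d+1},\dots,b_n\rangle$. Finally, changing the embedding $\Fb \to \Omega$ by an element of $\Aut(\Fb/\F)$ replaces $\psi$ by a conjugate.
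\end{proof}

Let $\WW$ be the finite set of subspaces $W$ that occur. Call two limit characters \emph{equivalent} if they have the same $W$ and their ratio takes values in the roots of unity. Equivalence can be tested on $L$. So for each $W \in \WW$ there is a finite number $k_W$ of classes; we put $k \coloneqq \sum_W k_W$. Choose representatives $\psi_1,\dots,\psi_{k_W}$ of the classes over $W$, and define
\begin{align*}
D_W &\coloneqq \{a \in Q_W : \psi(a) = \psi'(a) \text{ whenever } (W,\psi) \text{ is equivalent to } (W,\psi')\},\\
M_W &\coloneqq \{a \in D_W : \psi_1(a) \dotsm \psi_{k_W}(a) = 1\}.
\end{align*}
These subgroups depend only on $Q$, $J$, and $W$, and not on $L$ or the representatives. By Lemma~\ref{lem:limit}(a), for $\Fx L \le P \le Q$, the group $M_W \cap P$ is determined by $J \cap B(P)$.

\begin{lemma}\label{lem:MW}
For each $W \in \WW$, the group $M_W \cap \Fx$ has order at most $k$, the group $M_W \cap \ker\rho$ is the torsion subgroup of $M_W$, and $\rho(M_W \cap \Fx L)$ spans $W$.
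\end{lemma}

\begin{proof}
Write $\delta(a) \coloneqq \psi_1(a) \dotsm \psi_{k_W}(a)$ for $a \in D_W$. Then $\delta(z) = z^{k_W}$ for $z \in \Fx$, which gives the first claim. The second follows, since each element of $\ker\rho$ has a scalar power. If $a \in L \cap Q_W$, then Lemma~\ref{lem:limit}(c) implies that some positive power $b$ of $a$ lies in $D_W$. As $\Aut(\Fb/\F)$ permutes the classes over $W$, the element $\delta(b)$ is purely inseparable over $\F$. Replacing $b$ by a further power, we may assume that $\delta(b) \in \Fx$. Then $\delta(b)^{-1}b^{k_W} \in M_W \cap \Fx L$, and its image in $V$ is a positive multiple of $\rho(a)$.
\end{proof}

The product of the groups $M_W$ may contain many scalars. The next lemma will allow us to select a subgroup that does not.

\begin{lemma}\label{lem:linear}
Let $\Delta$ be the group of linear automorphisms of $V$ that permute $\WW$, and let $\pi\colon \bigoplus_{W \in \WW} W \to V$ be the sum map. There is a nonzero $\Delta$-invariant subspace $\Lambda \le \bigoplus_{W \in \WW} W$ on which $\pi$ is injective.
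\end{lemma}

\begin{proof}
The subgroup $\Delta_0$ that preserves every $W \in \WW$ is normal and of finite index in $\Delta$. Let $S$ be the socle of the $\Q\Delta_0$-module $\bigoplus_W W$. It is $\Delta$-invariant. It meets each summand nontrivially, so it is not contained in $\ker\pi$. Choose a $\Delta_0$-equivariant projection of $S$ onto $S \cap \ker\pi$, and average it over $\Delta/\Delta_0$. The kernel of the resulting projection is the required $\Lambda$.
\end{proof}

\subsection{Constructing a normal bundle}

\begin{prop}\label{prop:key}
Suppose that $G$ is minimal and that \textup{(K)} holds. If a full normal bundle $N$ with $N_x/\Fx$ FAR has a nontrivial ideal bundle, then $\Sigma$ is not essential.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:central} and~\ref{lem:regular}, there are a full normal bundle $C \subseteq N$ of abelian groups, a nontrivial ideal bundle $J$ of $C$, and a section $u$ with values in $J$ whose values are non-zero-divisors. Lemma~\ref{lem:stable} applies to sections of $C$.

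\emph{Step 1: a lattice of maximal rank.}
Consider families of $n$ sections of $C$ over a nonempty open set $U$ whose values at every point are independent modulo scalars. Since $U$ meets $\OO$, the number $n$ is bounded by the torsion-free rank of $C_x/\Fx$. Fix such a family with $n$ as large as possible, and let $L \cong \Z^n$ be the group it generates. For $y \in U$, put
\[
Q_y \coloneqq \{a \in C_y : a^m \in \Fx L_y \text{ for some } m \ge 1\}.
\]
By maximality of $n$, any section of $C$ over an open subset of $U$ takes values in $Q_y$ on a dense open subset of its domain. Conjugating $u$ and shrinking $U$, we may therefore assume that $u_y \in B(Q_y)$ for all $y \in U$. This non-zero-divisor is integral over $\F[L_y]$, so $J_y \cap \F[L_y] \ne 0$. Shrinking again, we may assume that the generators of $L$ are stable on $U$.

Section~\ref{sec:limit} now applies to each pair $(Q_y,\, J_y \cap B(Q_y))$, with $V = \Q \otimes L$, and produces subgroups $M_{W,y} \le Q_y$. The data $d$, $\WW$, $k_W$, and $M_{W,y} \cap \Fx L$ do not depend on $y \in U$.

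Let $H$ be the set of $\gamma \in UGU$ with $\Ad_\gamma(L_{s(\gamma)}) \subseteq Q_{r(\gamma)}$. By comparing ranks, we see that this is equivalent to $\Ad_\gamma(Q_{s(\gamma)}) = Q_{r(\gamma)}$. So $H$ is a subgroupoid, and by maximality of $n$ it is open and dense in $UGU$. Each $\gamma \in H$ induces an element $g_\gamma$ of the group $\Delta$ of Lemma~\ref{lem:linear}, and
\begin{equation}\label{eq:equivariant}
\Ad_\gamma(M_{W,s(\gamma)}) = M_{g_\gamma W,\,r(\gamma)} \quad \text{for all } W \in \WW.
\end{equation}

\emph{Step 2: from $H$ to $G$.}
We need the following two facts, which remain valid if $U$ is shrunk.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $(M_y)_{y \in U}$ is an $H$-invariant family of subgroups of the $C_y$ with $M_y \cap \Fx = 1$. If $a$ is a section over $U$ with $a(y) \in M_y$ for all $y$, then the normal bundle generated by $a$ contains no nontrivial scalar.
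\item Suppose that $K$ is a finite bundle and $(\mathfrak b_y)_{y \in U}$ is an $H$-invariant family of proper ideals of the $B(K_y)$. If $f$ is a section over $U$ with $f_y \in \mathfrak b_y$ for all $y$, then the ideal bundle generated by $f$ has proper fibres.
\end{enumerate}
Indeed, a failure of either statement is witnessed by a single equation at some $y \in X$. This equation involves the conjugates of $a$ or $f$ by finitely many arrows $\gamma_1,\dots,\gamma_t$ from $U$ to $y$. Extend these arrows to open bisections, and write $\gamma_j(y')$ for their elements with range $y'$. The equation persists for $y'$ near $y$. For each $j$, the set of such $y'$ with $\gamma_1(y')^{-1}\gamma_j(y') \in H$ is dense and open. Choose $y'$ in all of these sets, and apply $\Ad_{\gamma_1(y')}^{-1}$ to the equation. This exhibits a nontrivial scalar in some $M_{y''}$, or the identity in some $\mathfrak b_{y''}$, which is impossible.

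\emph{Step 3: bounding torsion.}
We claim that the torsion subgroup of each $M_{W,y}$ has order at most $k^2$. Write $C_y[m] \coloneqq \{a \in C_y : a^m = 1\}$. If the claim fails, then
\begin{equation}\label{eq:large}
|M_{W,y} \cap C_y[m]| > k^2
\end{equation}
for some $W$, $y$, and $m$. The groups $K_{y'} \coloneqq \Fx C_{y'}[m]$ form a finite bundle, with $K_{y'} \le \ker\rho$ for $y' \in U$. Trivialise $K$ near $y$, and thereby identify the groups $K_{y'}L_{y'}$ with one group $KL$. The ideal $J_y \cap B(KL)$ is finitely generated, so it is contained in $J_{y'} \cap B(KL)$ for $y'$ near $y$. These two ideals have the same intersection with $\F[L]$. So the limit characters of the second are among those of the first, and they represent the same classes. Hence $M_{W,y'} \cap K \supseteq M_{W,y} \cap K$, and \eqref{eq:large} persists near $y$. By Lemma~\ref{lem:stable}, we can shrink $U$ so that \eqref{eq:large} holds throughout $U$ and $J_y \cap B(KL)$ is constant.

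The set $\WW'$ of all $W \in \WW$ satisfying \eqref{eq:large} is now nonempty and independent of $y \in U$. By \eqref{eq:equivariant}, it is preserved by each $g_\gamma$. Let $\Psi$ be the set of restrictions to $K$ of the limit characters $(W,\psi)$ with $W \in \WW'$. For such $W$, Lemma~\ref{lem:MW} gives $[K \cap D_W : \Fx] > k$. Equivalent limit characters agree on $K \cap D_W$, so each class has at most $[K : K \cap D_W] < [K : \Fx]/k$ restrictions to $K$. Therefore
\[
0 < |\Psi| < [K : \Fx] = \dim_\F B(K).
\]
The set $\Psi$ is stable under $\Aut(\Fb/\F)$, and its members take values in the separable extension of $\F$ generated by the $m$th roots of unity. So their common kernel $\mathfrak b \subseteq B(K)$ has codimension $|\Psi|$. Thus $\mathfrak b$ is a nonzero proper ideal, which is constant on $U$ and $H$-invariant. By (ii), $K$ has a nontrivial ideal bundle. This contradicts Lemma~\ref{lem:finite} and proves the claim.

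\emph{Step 4: the normal bundle.}
Put $e \coloneqq (k^2)!$. By Step~3 and Lemma~\ref{lem:MW}, the map $\rho$ is injective on each $M_{W,y}^e$. Take $\Lambda$ from Lemma~\ref{lem:linear}, and define
\[
M_y \coloneqq \Big\{ \prod_{W \in \WW} a_W \;:\; a_W \in M_{W,y}^e \text{ and } (\rho(a_W))_{W \in \WW} \in \Lambda \Big\}.
\]
By \eqref{eq:equivariant}, this is an $H$-invariant family of subgroups. If $\prod_W a_W \in M_y$ is scalar, then $(\rho(a_W))_W \in \Lambda \cap \ker\pi = 0$, and so every $a_W$ is $1$. Thus $M_y \cap \Fx = 1$.

By Lemma~\ref{lem:MW}, some nonzero vector of $\Lambda$ has the form $(\rho(a_W))_W$ with $a_W \in (M_W \cap \Fx L)^e$. The element $a \coloneqq \prod_W a_W$ of $\Fx L$ is a section over $U$ with $a(y) \in M_y$ for all $y$, and $\rho(a) \ne 0$. By (i), it generates a nontrivial normal bundle that contains no nontrivial scalar. So $\Sigma$ is not essential.
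\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three conditions are necessary by Proposition~\ref{prop:necessary}. If they hold, then Proposition~\ref{prop:key} with $N = E$ shows that $E$ has no nontrivial ideal bundle. So $A_\F(G;\Sigma)$ is simple by Proposition~\ref{prop:bundles}.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

In this section we record some cases in which the criterion takes a particularly simple form. The first corollary is immediate from Theorem~\ref{thm:main} and Remark~\ref{rem:K}.

\begin{cor}\label{cor:tf}
Suppose that $I_x$ is FAR for some $x \in X$.
\begin{enumerate}[label=(\alph*)]
\item If $I_x$ has no nontrivial finite normal subgroup, then $A_\F(G;\Sigma)$ is simple if and only if $G$ is minimal and $\Sigma$ is essential.
\item If $\F$ is algebraically closed, then simplicity of $A_\F(G;\Sigma)$ depends only on $q\colon \Sigma \to G$, and not on the identification $i$ of its kernel with $X \times \Fx$.
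\end{enumerate}
\end{cor}

For example, a twisted group algebra of a torsion-free virtually polycyclic group is simple exactly when every nontrivial normal subgroup of the associated central extension meets $\Fx$ nontrivially. The criterion also holds for some isotropy groups that are far from soluble.

\begin{cor}
Suppose that there are a full normal bundle $D$ and a unit $x$ such that $\Gamma \coloneqq D_x/\Fx$ is abelian and the centraliser of $\Gamma^e$ in $I_x$ is FAR for every $e \ge 1$. Then the conclusion of Theorem~\ref{thm:main} holds. In particular, it holds for the group $G = \Z^n \rtimes \Delta$, for every $\Delta \le \GL_n(\Z)$.
\end{cor}

\begin{proof}
Suppose that $G$ is minimal and that $E$ has a nontrivial ideal bundle. Lemma~\ref{lem:centralise}, with $C = \ker q$ and $N = E$, gives a full normal bundle $Z$ with a nontrivial ideal bundle such that $Z_x/\Fx$ is FAR. Now apply Proposition~\ref{prop:key}, together with Propositions~\ref{prop:bundles} and~\ref{prop:necessary}.
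\end{proof}

\begin{example}
Suppose that $G$ is minimal and admits a continuous homomorphism $c\colon G \to \Z^k$ that is injective on each isotropy group. Ample Deaconu--Renault groupoids have such a homomorphism, and they include the groupoids that define the twisted Kumjian--Pask algebras of \cite[Section~5.2]{ACCLMR}. For $p \in c(I)$, the set of $y$ with $p \in c(I_y)$ is open and invariant. So there is a section $y \mapsto p_y$ of $I$ over $X$ with $c(p_y) = p$.

Let $\sigma$ be a locally constant $\Fx$-valued $2$-cocycle on $G$. Then $A_\F(G,\sigma)$ fails to be simple if and only if there are a nonzero $p \in c(I)$ and a locally constant map $b\colon X \to \Fx$ such that
\[
\sigma(\gamma,p_{s(\gamma)})\, b(s(\gamma)) = \sigma(p_{r(\gamma)},\gamma)\, b(r(\gamma)) \quad \text{for all } \gamma \in G.
\]
Indeed, this equation says that $y \mapsto (p_y,b(y))$ is an invariant section of $G \times_\sigma \Fx$. Such a section generates a nontrivial normal bundle without nontrivial scalars. Conversely, $q$ is injective on any such bundle, so by minimality the bundle contains an invariant section lifting $y \mapsto p_y$ for some $p \ne 0$. The claim now follows from Corollary~\ref{cor:tf}(a).
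\end{example}

\section{Isotropy of infinite rank}\label{sec:sharp}

In this section we take $\F = \C$ and show that both Theorem~\ref{thm:main} and Corollary~\ref{cor:tf}(b) fail without the rank hypothesis. We write $\Gamma^{(\infty)}$ for the direct sum of countably infinitely many copies of $\Gamma$.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For each prime $p$, there are a minimal second-countable ample Hausdorff groupoid $G$, all of whose isotropy groups are $(\Z/p)^{(\infty)}$, and an essential twist $\Sigma$ satisfying \textup{(K)}, such that $A_\C(G;\Sigma)$ is not simple.
\item There are a minimal second-countable ample Hausdorff groupoid $G$, all of whose isotropy groups are $\Z^{(\infty)}$, and two twists $(\Sigma,i,q)$ and $(\Sigma,i',q)$ with the same $\Sigma$ and $q$, such that exactly one of the two complex twisted Steinberg algebras is simple. Both twists are essential and satisfy \textup{(K)}.
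\end{enumerate}
\end{thm}

We first reduce both parts to statements about group actions. Let $Q \ge \C^\times$ be an abelian group with $Q/\C^\times$ countable, and let $\Delta$ be a countable group acting on $Q$ by automorphisms that fix scalars. Write $\Delta$ as an increasing union of finite sets $\Delta_n \ni 1$. Let $R$ be the AF groupoid of tail equivalence on $X \coloneqq \prod_n \Delta_n$. It is minimal and principal, and the formula
\[
c(y,y') \coloneqq (y_1 \dotsm y_n)(y'_1 \dotsm y'_n)^{-1}, \quad \text{for $n$ large},
\]
defines a continuous homomorphism $c\colon R \to \Delta$. Put $\Sigma \coloneqq Q \times R$, with multiplication $(a,\alpha)(b,\beta) \coloneqq (a \cdot c(\alpha)b,\, \alpha\beta)$, and define $G \coloneqq (Q/\C^\times) \times R$ in the same way. Then $G$ is a minimal second-countable ample Hausdorff groupoid with isotropy groups $Q/\C^\times$, and $\Sigma$ is a twist over $G$ with $E = Q \times X$.

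\begin{lemma}\label{lem:realise}
In this situation, $A_\C(G;\Sigma)$ is simple if and only if $B(Q)$ has no nonzero proper $\Delta$-invariant ideal. If every nontrivial $\Delta$-invariant subgroup of $Q$ meets $\C^\times$ nontrivially, then $\Sigma$ is essential. If every nonidentity element of $Q/\C^\times$ has an infinite $\Delta$-orbit, then \textup{(K)} holds.
\end{lemma}

\begin{proof}
Put $x \coloneqq (1,1,\dots)$. For each nonempty open $U \subseteq X$, the map $c$ takes every value in $\Delta$ on the arrows from $U$ to $x$. So if an element belongs to some fibre of a normal bundle or an ideal bundle, then its whole $\Delta$-orbit belongs to the fibre at $x$. Conversely, a $\Delta$-invariant ideal defines a constant ideal bundle. The claims follow from these observations and Proposition~\ref{prop:bundles}.
\end{proof}

For part (b), let $V \coloneqq \Q^{(\infty)}$ and $\Delta \coloneqq \bigcup_n \GL_n(\Q)$. Every injective linear map from a finite-dimensional subspace of $V$ into $V$ extends to an element of $\Delta$. Let $\Pi$ be the multiplicative group generated by $\Q^\times$ and $V \setminus \{0\}$ inside the fraction field of the symmetric algebra of $V$. By unique factorisation, $\Pi/\Q^\times$ is free abelian on the set of lines in $V$.

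The next lemma uses Gallai's theorem (see \cite{GRS}): for every finite colouring of $\Q^N$ and every finite $\Phi \subseteq \Q^N$, some set $\ell + d\Phi$, with $\ell \in \Q^N$ and $d \in \Q^\times$, is monochromatic.

\begin{lemma}\label{lem:ramsey}
Let $\BB \subseteq \Pi \setminus \Q^\times$ be finite. There is no homomorphism $\psi$ from $\Pi$ to a rational vector space such that
\begin{enumerate}[label=(\roman*)]
\item $\Q^\times \cap \ker\psi$ has finite torsion-free rank; and
\item for each $h \in \Delta$, there is $b \in \BB$ with $\psi(hb) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi$ exists. Let $V_0$ be the span of the linear factors of the elements of $\BB$. Choose $W \le V$ with $W \cap V_0 = 0$ and $\dim W = \dim V_0$. For $\ell \in \Hom(V_0,W)$, choose $h_\ell \in \Delta$ with $h_\ell v = v + \ell v$ for $v \in V_0$, and colour $\ell$ by an element $b \in \BB$ with $\psi(h_\ell b) = 0$.

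Let $(\Phi_n)$ be an increasing sequence of finite sets with union $\Hom(V_0,W)$. By Gallai's theorem there are monochromatic sets $\ell_n + d_n\Phi_n$. Passing to a subsequence, we may assume that they all have the same colour $b$. Choose $g_n \in \Delta$ with $g_n(v + w) = v + \ell_n v + d_n w$ for $v \in V_0$ and $w \in W$. Then $\psi(g_nh_\ell b) = 0$ for all $\ell \in \Phi_n$. Replace $\psi$ by the ultraproduct of the maps $\psi \circ g_n$ along a nonprincipal ultrafilter. Conditions (i) and (ii) still hold, and now $\psi(h_\ell b) = 0$ for every $\ell$.

Write $b = t\prod_{j=0}^m v_j^{e_j}$, where $t \in \Q^\times$, the $v_j$ are pairwise non-proportional, and the $e_j$ are nonzero. Then
\[
\psi(t) + \sum_{j=0}^m e_j\, \psi(v_j + \ell v_j) = 0 \quad \text{for all } \ell \in \Hom(V_0,W).
\]
Given $w_1,\dots,w_{m+1} \in W$, choose $\lambda_j \in \Hom(V_0,W)$ with $\lambda_jv_0 = w_j$ for all $j$, and with $\lambda_jv_j = 0$ for $j \le m$. Taking successive differences in $\ell$ in the directions $\lambda_j$ removes every summand except the one indexed by $0$. So all $(m+1)$-fold differences of the map $w \mapsto \psi(v_0 + w)$ on $W$ vanish. This map is therefore polynomial, and its values span a finite-dimensional space $\Lambda_0$.

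Fix an isomorphism $\iota\colon V_0 \to W$. Let $\eta \in V_0^*$ be nonzero on all linear factors of elements of $\BB$, and choose $h \in \Delta$ with $hv = \eta(v)v_0 + \iota v$ for $v \in V_0$. If $\eta(v) \ne 0$, then
\[
\psi(hv) = \psi(\eta(v)) + \psi\big(v_0 + \eta(v)^{-1}\iota v\big) \in \psi(\eta(v)) + \Lambda_0.
\]
Regard the elements of $\BB$ as rational functions on $V_0^*$. By (ii), there is $b' \in \BB$ with $\psi(b'(\eta)) \in \Lambda_0$. By (i), the group $\{t \in \Q^\times : \psi(t) \in \Lambda_0\}$ has finite torsion-free rank, so its elements involve only a finite set $S$ of primes. Thus, for every such $\eta$, some $b'(\eta)$ involves only primes from $S$.

For each $b' \in \BB$, choose a point $\eta_{b'} \in V_0^*$ at which exactly one linear factor of $b'$ vanishes, and choose distinct primes $p_{b'} \notin S$. By weak approximation, we can take $\eta$ as above that is arbitrarily close to $\eta_{b'}$ in the $p_{b'}$-adic topology, for all $b'$ simultaneously. Then each $b'(\eta)$ has nonzero $p_{b'}$-adic valuation, which is a contradiction.
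\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (a), let $Y$ be the Cantor set, and let $Q$ be the group of functions on $Y$ generated by the nonzero constants and the continuous functions into the $p$th roots of unity. Then $Q/\C^\times \cong (\Z/p)^{(\infty)}$. For the acting group take Thompson's group $V$, which for each $m$ is transitive on the ordered partitions of $Y$ into $m$ nonempty clopen sets.

Let $a \in Q$ be nonconstant. Moving a nonempty proper clopen subset $S$ of one level set of $a$ into another gives a translate $a'$ of $a$ with $a'/a = \zeta^{1_S}$, where $\zeta$ is a primitive $p$th root of unity. Varying $S$ shows that $a$ has an infinite orbit modulo scalars. Moreover, an invariant subgroup containing $a$ contains $\zeta^{1_S}$, its translate $\zeta^{1_{Y \setminus S}}$, and their product $\zeta$. So $\Sigma$ is essential and satisfies (K), by Lemma~\ref{lem:realise}. However, the kernel of the natural map $B(Q) \to C(Y,\C)$ is a proper invariant ideal. It contains the nonzero element $(\zeta^{1_S} - 1)(\zeta^{1_{S'}} - 1)$ whenever $S$ and $S'$ are disjoint nonempty clopen sets with $S \cup S' \ne Y$. So the algebra is not simple.

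For (b), use $\Pi$ and $\Delta = \bigcup_n \GL_n(\Q)$. Given a homomorphism $\theta\colon \Q^\times \to \C^\times$, put
\[
Q_\theta \coloneqq (\C^\times \times \Pi)/\{(\theta(t),t^{-1}) : t \in \Q^\times\}.
\]
Then $Q_\theta/\C^\times \cong \Z^{(\infty)}$. We write $[a]$ for the image of $a \in \Pi$ in $B(Q_\theta)$. Let $\theta_0$ be the inclusion map. The primes are linearly independent in the rational vector space $(\mathbb R_{>0},\times)$. So there is an automorphism $\alpha$ of the abstract group $\C^\times$ such that the numbers $\alpha(p)$, for $p$ prime, are algebraically independent over $\Q$. Put $\theta_1 \coloneqq \alpha \circ \theta_0$. The map $(z,a) \mapsto (\alpha(z),a)$ induces an equivariant isomorphism $Q_{\theta_0} \to Q_{\theta_1}$ over $\Pi/\Q^\times$. So the two associated twists may be taken to have the same $\Sigma$ and $q$.

The natural map from $B(Q_{\theta_0})$ to the fraction field of the symmetric algebra of $\C \otimes V$ has a proper invariant kernel. This kernel contains $[v] + [w] - [v+w] \ne 0$ for linearly independent $v,w \in V$. So the algebra for $\theta_0$ is not simple.

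Suppose that $B(Q_{\theta_1})$ has a nonzero proper invariant ideal $J$. Choose a nonzero element $\sum_j c_j[a_j] \in J$, with $c_j \in \C^\times$ and the $a_j$ distinct modulo $\Q^\times$. Choose a $\C$-algebra homomorphism $\chi$ from $B(Q_{\theta_1})/J$ to a field $\Omega$. Let $\F_0$ be the subfield of $\C$ generated by the $c_j$. Take a finite set $S$ of primes that minimises the transcendence degree of $\F_1 \coloneqq \F_0(\theta_1(S))$ over $\Q(\theta_1(S))$. Then the numbers $\theta_1(p)$ with $p \notin S$ are algebraically independent over $\F_1$. So there is a valuation $\nu$ on $\Omega$, trivial on $\F_1$, for which they have linearly independent values.

Define $\psi(a) \coloneqq \nu(\chi([a]))$, regarded as an element of the divisible hull of the value group. Then $\psi$ satisfies (i) of Lemma~\ref{lem:ramsey}. For each $h \in \Delta$ we have $\sum_j c_j\chi([ha_j]) = 0$, so two summands have the same value. Thus $\psi$ satisfies (ii) for $\BB \coloneqq \{a_j/a_{j'} : j \ne j'\}$, which is impossible. By Lemma~\ref{lem:realise}, the algebra for $\theta_1$ is simple.

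By Proposition~\ref{prop:necessary}, the twist for $\theta_1$ is essential and satisfies (K). By Definition~\ref{def:conditions} and Remark~\ref{rem:K}(2), these two properties depend only on $q$, so the twist for $\theta_0$ has them too.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $\mathcal C$ be a class of virtually soluble groups that is closed under isomorphisms and subgroups. The criterion of Theorem~\ref{thm:main} is valid for all fields, all ample Hausdorff groupoids with some $I_x \in \mathcal C$, and all twists if and only if every group in $\mathcal C$ has finite abelian section rank.
\end{cor}

\begin{proof}
Baer and Heineken \cite{BH} proved that a soluble group has finite abelian section rank provided that each of its abelian subgroups has finite torsion-free rank and finite $p$-rank for every prime $p$. So a virtually soluble group that is not FAR contains $\Z^{(\infty)}$ or some $(\Z/p)^{(\infty)}$. Now apply Theorems~\ref{thm:main} and~\ref{thm:sharp}.
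\end{proof}

\begin{remark}
For arbitrary isotropy, Proposition~\ref{prop:bundles} is the only characterisation of simplicity that we offer, and it is ring-theoretic. Theorem~\ref{thm:sharp}(b) shows that any characterisation valid for all groupoids must take account of the way in which the scalars sit inside the field. We have not determined for which other non-soluble isotropy groups the criterion of Theorem~\ref{thm:main} holds.
\end{remark}

\end{document}
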